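\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\pn}{{\mathbb P^n}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\tF}{{\rm T}\sF}
\newcommand{\tG}{{\rm T}\sG}
\newcommand{\Fol}{\mathbb F{\rm ol}}
\newcommand{\cont}{\mathbin{\lrcorner}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Log}{Log}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
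\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{propintro}[thmintro]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Holomorphic foliations of degree three and arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain normal forms for all holomorphic foliations of degree three on projective spaces, in every dimension and codimension. No hypothesis is made on the singularities or on the leaves. We deduce that a degree-three foliation of dimension at least four is a linear pullback, a limit of logarithmic foliations, the pullback of a foliation of dimension at most two on $\PP(1,\dots,1,2)$, or of determinantal or Veronese type. Outside the logarithmic families, every degree-three foliation is a pullback of a foliation of dimension at most six. The Veronese type yields new irreducible components in every dimension $k\geq2$.
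\end{abstract}

\maketitle

\section{Introduction}

Foliations on $\pn$ have been classified in arbitrary dimension up to degree two. Degree one is due to Jouanolou \cite{Jou} in codimension one and to Loray, Pereira and Touzet \cite{LPT1} in general. Degree two is due to Cerveau and Lins Neto \cite{CLN} in codimension one and to Corr\^ea and Muniz \cite{CM} in general. In degree three there are structure theorems in codimension one \cite{CLN3,LPT2,CLP}; the most precise of them keeps the foliations with a rational first integral as a separate, undescribed class. In higher codimension several families of components are known \cite{CuP,CPV,C}, but we know of no general description in degree three. This paper gives one.

Let $\sF$ be a foliation of degree three on $\pn$, defined by a homogeneous form $\omega$. Its tangent sheaf embeds in $\OO(1)^{\oplus n+1}$ as the kernel of $d\omega$. This gives two reflexive sheaves with first Chern class three,
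\[
E_\sF=\tF^\vee(1)\qquad\text{and}\qquad
G_\sF=\bigl(\OO^{\oplus n+1}/\tF(-1)\bigr)^{\vee\vee}.
\]

\begin{thmintro}\label{thm:A}
Let $\sF$ be a foliation of degree three and any dimension on $\pn$, $n\geq3$. Then at least one of $E_\sF$ and $G_\sF$ has one of the following forms, for some $m\geq0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The direct sum of $\OO^{\oplus m}$ with $\OO(3)$, $\OO(2)\oplus\OO(1)$ or $\OO(1)^{\oplus3}$.
\item $\coker\bigl(\OO\to\OO(1)^{\oplus3}\bigr)\oplus\OO^{\oplus m}$, the three entries being independent.
\item $\coker\bigl(\OO(-1)\to\OO(2)\oplus\OO^{\oplus m}\bigr)$.
\item $\coker\bigl(\OO(-1)\to\OO(1)^{\oplus2}\oplus\OO^{\oplus m}\bigr)$.
\item $(K/\OO^{\oplus j})\oplus\OO^{\oplus m}$ with $j\leq2$, where $K$ is the kernel of a map $\OO(1)^{\oplus5}\to\OO(2)$ whose entries span a space of dimension four or five.
\item $(K/\OO^{\oplus j})\oplus\OO^{\oplus m}$ with $j\leq1$, where $K$ is the kernel of a map $\OO(2)^{\oplus2}\oplus\OO(1)^{\oplus2}\to\OO(3)$ whose entries form a regular sequence.
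\end{enumerate}
\end{thmintro}

Each case amounts to a polynomial formula for $d\omega$, written out in Corollary~\ref{cor:normal}. We call (b) the \emph{determinantal type} and (e) the \emph{Veronese type}. In (e) the sheaf $K$ is a linear pullback of $\Omega^1_{\PP^4}(2)$ or of $\Omega^1_{\PP^3}(2)\oplus\OO(1)$. The name comes from the projected Veronese surface, along which three general sections of $\Omega^1_{\PP^4}(2)$ degenerate.

Combining Theorem~\ref{thm:A} with integrability gives a geometric classification. Weighted projections and logarithmic families are defined in \S\ref{sec:weighted}.

\begin{thmintro}\label{thm:B}
Let $\sF$ be a foliation of degree three and dimension $k\geq3$ on $\pn$ which is not a linear pullback. Then one of the following holds.
\begin{enumerate}
\item $\sF$ is given by the fibers of a weighted projection to $\PP(1^m,4)$, $\PP(1^m,2,3)$ or $\PP(1^m,2,2,2)$, or it is the pullback of a global vector field under a weighted projection to $\PP(1^m,3)$ or $\PP(1^m,2,2)$. In these cases $\sF$ belongs to a logarithmic family.
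\item $\sF$ is the pullback of a foliation of dimension one or two under a weighted projection to $\PP(1^m,2)$.
\item $E_\sF$ or $G_\sF$ is of Veronese type, or $G_\sF$ is of determinantal type.
\item $k=3$ and $\sF$ is tangent to a nonzero global vector field.
\end{enumerate}
If $k\geq7$, then $\sF$ belongs to a logarithmic family or is the pullback of a foliation of dimension at most five under a weighted projection.
\end{thmintro}

Thus every degree-three foliation outside the logarithmic families is a pullback of a foliation of dimension at most six, whatever its codimension. For $k=2$, Proposition~\ref{prop:primitive} shows that $\sF$ is rational, is as in (3), or contains a foliation by curves of degree at most two.

The Veronese type cannot be removed from the list. Let $\Fol(3,k,n)$ be the space of foliations of degree three and dimension $k$ on $\pn$.

\begin{thmintro}\label{thm:C}
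Let $k\geq2$ and $n\geq k+10$. Then $\Fol(3,k,n)$ has an irreducible component whose general member $\sF$ is not a linear pullback, lies in no logarithmic family, and has $E_\sF$ or $G_\sF$ of Veronese type. For $k=4$, one such component is the closure of the projective orbit of the adjoint foliation of $\mathfrak n\oplus\CC^{n-14}$, where $\mathfrak n$ is the free two-step nilpotent Lie algebra on five generators.
\end{thmintro}

These results fall short of a list of all the irreducible components of $\Fol(3,k,n)$. We do not solve the integrability equations completely in cases (2)--(4), nor for $k=2$; there the foliations are described by their normal forms. Note that case (4) includes actions of three commuting matrices, and the variety of such triples is reducible for large $n$ \cite{Gu}.

We follow \cite{CM} in comparing second Chern classes. One has $c_2(E_\sF)+c_2(G_\sF)\leq9$, so one of the two numbers is at most four. In degree two the analogous step is settled by the bounds of Bertone and Roggero \cite{BR}. Here we need the following result.

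\begin{propintro}\label{prop:D}
Let $F$ be a reflexive sheaf on $\pn$, $n\geq3$, generated by global sections outside a closed subset of codimension two. If $c_1(F)=3$ and $c_2(F)\leq4$, then $F$ has one of the forms {\rm(a)--(f)}.
\end{propintro}

For globally generated vector bundles this is due to Anghel and Manolache \cite{AM} and to Sierra and Ugaglia \cite{SU}, who use the same reduction to $c_2\leq4$. See also \cite{ACM} for monads of space curves of small degree, and \cite{HS} for the rank-two bundles of type (f). Those results do not apply to foliations, whose sheaves are in general neither locally free nor globally generated. Our proof projects a possibly nonreduced degeneracy scheme onto $\PP^{n-2}$ and shows that the resulting sheaf of algebras splits.

Section~\ref{sec:fol} collects the preliminaries. Section~\ref{sec:sheaves} proves Proposition~\ref{prop:D} and Theorem~\ref{thm:A}. Section~\ref{sec:primitive} treats foliations with $H^0(\tF^\vee)=0$. Theorem~\ref{thm:C} is proved in Section~\ref{sec:veronese} and Theorem~\ref{thm:B} in Section~\ref{sec:class}.

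\section{Holomorphic foliations}\label{sec:fol}

Write $\pn=\PP(V)$ and $\OO=\OO_{\pn}$. Let $S$ be the ring of polynomials on $V$ and $\rad$ the radial vector field. A foliation $\sF$ of dimension $k$ is given by a saturated involutive subsheaf $\tF\subset{\rm T}\pn$ of rank $k$, with $0<k<n$. Its degree is $d=k-c_1(\tF)$. It is defined by an $(n-k)$-form $\omega$ on $V$ with coefficients of degree $d+1$, without divisorial zeros, such that $\rad\cont\omega=0$. It is a linear pullback from a smaller projective space exactly when $H^0(\tF(-1))\neq0$; this includes all foliations of degree zero.

\subsection{The lift of the tangent sheaf}
The form $d\omega$ is decomposable at each point, and $\rad\cont d\omega$ is a nonzero constant multiple of $\omega$. In particular $d\omega$ has no divisorial zeros. The kernel of $d\omega$ in $\OO(1)^{\oplus n+1}$ maps isomorphically onto $\tF$ \cite[Lemma~2.3]{CM}, and we identify the two sheaves. The polynomial vector fields in this kernel are closed under the Lie bracket, since $d\omega$ is closed.

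If $\sG\subset\sF$ is a subfoliation with $H^0(\tG^\vee)=0$, then the lift of $\tG$ is contained in that of $\tF$. Indeed, two lifts of $\tG$ differ by a map $\tG\to\OO\cdot\rad$.

Define $E_\sF$ and $G_\sF$ as in the introduction, for any degree $d$. There is an exact sequence
\begin{equation}\label{eq:main}
0\lra E_\sF^\vee\lra V\otimes\OO\lra G_\sF\lra Q\lra0.
\end{equation}
Where $d\omega\neq0$, the sheaves $E_\sF$ and $G_\sF$ are locally free and generated by $V^\vee$ and $V$. Both have $c_1=d$. Reflexive sheaves are locally free in codimension two, so in codimension two the support of $Q$ is the zero set of $d\omega$. Taking second Chern characters in \eqref{eq:main}, we get
\begin{equation}\label{eq:c2}
c_2(E_\sF)+c_2(G_\sF)=d^2-\delta,\qquad\delta={\rm ch}_2(Q)\geq0,
\end{equation}
and $\delta=0$ if and only if the zeros of $d\omega$ have codimension at least three.

For $c\geq0$, let $\tF^{>c}$ be the largest term of the Harder--Narasimhan filtration of $\tF$ whose slopes all exceed $c$. It is involutive. Indeed, the bracket is a map from $\bigwedge^2\tF^{>c}$, whose slopes exceed $2c$ by \cite[Theorem~3.1.4]{HL}, to $\tF/\tF^{>c}$, whose slopes are at most $c$.

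\subsection{Weighted projections}\label{sec:weighted}
Let $f_0,\dots,f_s$ be homogeneous polynomials of positive degrees $w=(w_0,\dots,w_s)$. We call $\rho=(f_0:\dots:f_s)\colon\pn\dashrightarrow\PP(w)$ a \emph{weighted projection} if $\rad\cont(df_0\wedge\dots\wedge df_s)$ vanishes only in codimension at least two. The foliation defined by this form is \emph{rational of type $w$}.

A logarithmic foliation of type $w$ is defined by a product of $1$-forms $\sum\lambda_i\,df_i/f_i$ with $\lambda_i\in\CC$ and $\sum\lambda_iw_i=0$. The \emph{logarithmic family} $\Log(w)$ is the closure of the set of those of degree $\sum w_i-(n-k)-1$. Rational foliations are the case $s=n-k$.

\begin{lemma}\label{lem:pullback}
Let $\sG$ be the rational foliation of a weighted projection $\rho$, and let $\sF\supset\sG$. Then $\sF$ is the pullback under $\rho$ of a foliation on $\PP(w)$. Suppose moreover that $H^0(\tG^\vee)=0$ and that $\tF/\tG$ has rank one and $c_1=0$. Then $\sF$ is the pullback of a global vector field, and $\sF\in\Log(w)$.
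\end{lemma}

\begin{proof}
Put $\Theta=df_0\wedge\dots\wedge df_s$. Let $h\in S$ be homogeneous with $dh\wedge\Theta=0$. Then $dh=\sum h_i\,df_i$, and the $h_i$ are polynomials because $\Theta$ has no divisorial zeros. Differentiating gives $dh_i\wedge\Theta=0$. By induction on the degree and Euler's formula, $h\in\CC[f_0,\dots,f_s]$. Hence $\CC(f_0,\dots,f_s)$ is algebraically closed in $\CC(V)$. So the general fiber of $\rho$ is irreducible, and $\sF$ descends \cite[Lemma~6.7]{AD}.

The map $(df_i)\colon\OO(1)^{\oplus n+1}\to\bigoplus\OO(w_i)$ is surjective in codimension one. Under the extra hypotheses, the image of $\tF$ is spanned in codimension one by a vector $\eta$ of coprime polynomials with $\deg\eta_i=w_i$. Let $v$ be a local section of $\tG$, and $u$ one of $\tF$ with $u(f_i)=\eta_i$. Then $v(\eta_i)=[v,u](f_i)$. Therefore $v(\eta)=\lambda(v)\eta$ with $\lambda\in H^0(\tG^\vee)=0$. By the first paragraph, $\sum\eta_i\,\partial/\partial f_i$ is a degree-preserving derivation of $\CC[f_0,\dots,f_s]$. The diagonal derivations form a Cartan subalgebra of the algebra of all such derivations, so their conjugates are dense. A general diagonal derivation pulls back to a logarithmic foliation of type $w$.
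\end{proof}

\subsection{Foliations of lower degree}
We use the following results.

\begin{theorem}\label{thm:low}
Let $\sG$ be a foliation of dimension at least two on $\pn$ with $H^0(\tG(-1))=0$.
\begin{enumerate}
\item {\rm\cite[Theorem~6.2]{LPT1}} If $\deg\sG=1$, then $\sG$ is rational of type $(1^m,2)$.
\item {\rm\cite[Lemmas~4.1 and~4.2]{CM}} If $\deg\sG=2$ and $H^0(\tG^\vee)=0$, then $\sG$ is rational of type $(1^m,3)$ or $(1^m,2,2)$, or else $\tG$ is a linear pullback of ${\rm T}\PP^3(-1)$ or of a null-correlation bundle. In the last two cases $\delta=0$ and $c_2(E_\sG)=2$.
\end{enumerate}
\end{theorem}

\section{Reflexive sheaves with first Chern class three}\label{sec:sheaves}

We shall use twice the following fact \cite[Lemma~3.3]{CM}. Let $F$ be a reflexive sheaf of rank $r$ on a projective space, with $r-1$ sections that are independent outside codimension two. Then their cokernel is $\sI_Y(c_1(F))$, where $Y$ is empty or of pure codimension two, without embedded points.

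\subsection{Algebras of rank at most four}
Let $\cA$ be a reflexive sheaf of commutative algebras of rank $e$ on $\PP^s$, with $1\leq e\leq4$. Let $y,z\in H^0(\cA(1))$. We call $\cA$ \emph{admissible} if, at the generic point,
\begin{enumerate}[label={\rm(\roman*)}]
\item $y$ and $z$ generate the algebra $\cA$, and
\item the global maps $\cA\to\OO(-1)$ generate $\cA^\vee(-1)$ as an $\cA$-module.
\end{enumerate}
Condition (ii) says that the common kernel of these maps contains no nonzero ideal. Both conditions hold on a dense open set. So the restriction to a line is admissible whenever the line meets this open set and $\cA$ is locally free along it.

\begin{lemma}\label{lem:line}
Let $\cA=\bigoplus\OO(-a_i)$ be admissible on $\PP^1$, with $a_1\leq\dots\leq a_e$. Then one of the following holds.
\begin{enumerate}
\item $a_1=0$ and $a_i\geq1$ for $i\geq2$, and $e\geq2$.
\item $(a_i)=(0,0,1,1)$, and $\cA$ has a basis $1,b,w,bw$ with $b\in H^0(\cA)$ and $w\in\CC y+\CC z$.
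\end{enumerate}
Suppose that {\rm(1)} holds and that $y,z$ generate $\cA$ at every point. Then either $\cA$ has a basis of monomials in $y,z$, or $(a_i)=(0,1,1,1)$ and $1,y,z$ are independent at every point.
\end{lemma}

\begin{proof}
Let $A$ be the generic fiber, an algebra over $\kappa=\CC(\PP^1)$. Let $A_j\subset A$ be the span of the summands with $a_i\leq j$. It is the span of $H^0(\cA(j))$, so $A_iA_j\subset A_{i+j}$. The elements of $A_{-1}$ are nilpotent, and $1\in A_0$. Thus some $a_i$ is zero.

The subalgebra $B=A_0$ is the common kernel of the maps $\cA\to\OO(-1)$. The annihilator in $B$ of $A/B$ is an ideal of $A$. By (ii), $B$ acts faithfully on $A/B$. If $\dim B=1$, we obtain (1).

If $\dim B\geq2$, faithfulness forces $\dim B=\dim A/B=2$, and $A/B$ is free of rank one over $B$. Extend scalars to $\bar\kappa$. An element of $A$ fails to generate $A/B$ exactly when it lies in $B+\mathfrak mA$ for some maximal ideal $\mathfrak m\subset B$. These are at most two proper subalgebras. By (i), a general $w\in\CC y+\CC z$ avoids them. Hence $A=B\oplus Bw=A_1$. Now $A_{-1}A$ is an ideal contained in $B$, so $A_{-1}=0$. This gives the splitting type in (2). The sections $1,b,w,bw$ are generically a basis, and their determinant has degree zero, so they are a basis everywhere.

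For the last assertion, let $W\subset A_1$ be the $\kappa$-span of $1,y,z$. If $\dim W=2$, a nonzero constant combination of $y$ and $z$ lies in $H^0(\OO(1))\cdot1$. Then one of them generates $\cA$ everywhere, and its powers of exponent less than $e$ are a basis. Let $\dim W=3$. Then $1,y,z$ span a direct summand $\OO\oplus\OO(-1)^{\oplus2}$, which settles the case $e=3$. If $e=4$, some quadratic monomial lies outside $W$, so $a_4\leq2$. If $a_4=2$, this monomial completes $1,y,z$ to a basis.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\cA$ be admissible on $\PP^s$, and generated by $y,z$ outside codimension two. Then $\cA$ is a direct sum of line bundles. It has a basis of one of the following kinds:
\begin{enumerate}
\item monomials in $y,z$;
\item $1,y,z,u$ with $u\in H^0(\cA(1))$;
\item $1,b,w,bw$ with $b\in H^0(\cA)$ and $w\in\CC y+\CC z$.
\end{enumerate}
\end{lemma}

\begin{proof}
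Sections of twists of $\cA$ that form a basis on a general line form a basis in codimension one. By reflexivity they form a basis everywhere. Apply Lemma~\ref{lem:line} to a general line. If it gives a basis of monomials, we obtain (1).

Suppose that the type on a general line is $(0,1,1,1)$. The trace splits off $\OO\subset\cA$, so $\mathcal W=(\cA/\OO)(1)$ is reflexive. The sections $y,z$ give
\[
0\lra\OO^{\oplus2}\lra\mathcal W\lra\sI_Z\lra0,
\]
with $Z$ empty or of pure codimension two. Suppose $Z\neq\emptyset$. Choose $p\in Z$ at which $\cA$ is locally free, and a general line $\ell$ through $p$. Then $\cA$ is locally free along $\ell$, and $\cA|_\ell$ is admissible with $\sum a_i=3$. By Lemma~\ref{lem:line} its type is $(0,1,1,1)$, so $\mathcal W|_\ell$ is trivial. Two generically independent sections of a trivial bundle on $\ell$ are independent everywhere. This contradicts $p\in Z$. Hence $Z=\emptyset$, the sequence splits, and (2) holds.

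Suppose that the type on a general line is $(0,0,1,1)$. For a general point $p$ and a general line $\ell\ni p$, let $B_\ell(p)\subset\cA(p)$ be the image of $H^0(\cA|_\ell)$. It is a two-dimensional subalgebra, annihilated by every $\lambda\colon\cA\to\OO(-1)$. We claim that it does not depend on $\ell$. This is clear if the maps $\lambda$ span at least two dimensions at $p$. Otherwise a single $\lambda$ generates $\cA(p)^\vee$ as a module, and the form $(a,a')\mapsto\lambda(aa')$ is nondegenerate. The plane $B_\ell(p)$ is isotropic and contains $1$. There are only two such planes, and the lines through $p$ form an irreducible family. The claim follows.

The planes $B_\ell(p)$ therefore define a saturated subsheaf $\mathcal B\subset\cA$ of rank two, trivial on a general line. The traceless part of $\mathcal B$ is reflexive of rank one and degree zero. It is generated by some $b\in H^0(\cA)$. Then $1,b,w,bw$ is a basis on a general line, and (3) holds.
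\end{proof}

\subsection{Classification of the sheaves}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
Let $r$ be the rank of $F$. A general choice of $r-1$ sections gives
\begin{equation}\label{eq:bourbaki}
0\lra\OO^{\oplus r-1}\lra F\lra\sI_Y(3)\lra0.
\end{equation}
If $Y=\emptyset$, the sequence splits and $F$ is of type (a). Assume that $Y$ has pure codimension two. Its degree is $e=c_2(F)\leq4$. Dualizing \eqref{eq:bourbaki}, we get a map
\[
\OO^{\oplus r-1}\lra\mathcal Ext^2(\OO_Y(3),\OO)=\omega_Y(n-2).
\]
It is surjective at the generic points of $Y$, since $F$ is free there.

Choose coordinates $y,z,t_0,\dots,t_{n-2}$ such that $Y$ misses the line $t=0$. Let $\pi\colon Y\to\PP^{n-2}$ be the projection. Then $\pi_*\OO_Y$ is torsion free of rank $e$. Put $\cA=(\pi_*\OO_Y)^{\vee\vee}$. Duality for the finite map $\pi$ gives $\pi_*\omega_Y(n-2)=\cA^\vee(-1)$. So $\cA$ satisfies the hypotheses of Lemma~\ref{lem:split}.

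It follows that the $S$-module $M=\bigoplus_iH^0(\cA(i))$ is free over $\CC[t]$. Its minimal resolution has the form
\[
0\lra P_2\lra P_1\lra S\oplus P_0\lra M\lra0,
\]
where the summand $S$ corresponds to the generator $1$. The graded Betti numbers are those of $\overline M=M/(t)M$ over $\CC[y,z]$. They are as follows, with $c\in\{0,1\}$.
\[
\begin{array}{c|c|c|c}
\text{Hilbert function of }\overline M&P_0(3)&P_1(3)&P_2(3)\\ \hline
(1,1)&0&S(2)\oplus S(1)&S\\
(1,1,1)&0&S(2)\oplus S&S(-1)\\
(1,1,1,1)&0&S(2)\oplus S(-1)&S(-2)\\
(1,2)&0&S(1)^3&S^2\\
(1,2,1)&0&S(1)^2\oplus S^c&S^c\oplus S(-1)\\
(1,3)&S(2)&S(1)^5&S^3\\
(2,2)&S(3)&S(2)^2\oplus S(1)^2&S^2
\end{array}
\]
Indeed, in case (1) of Lemma~\ref{lem:split} the module $\overline M$ is a quotient of $\CC[y,z]$ of length $2$, $3$ or $4$. This gives the first five rows. In case (2) it is $\CC[y,z]/(y,z)^2\oplus\CC(-1)$. In case (3) it is generated in degree zero and its socle is its part of degree one. This determines $P_0$ and $P_2$, and the Hilbert series then determines $P_1$.

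From now on we regard the $P_i$ as sheaves. Put $K=\ker(P_1(3)\to P_0(3))$, so that
\[
0\lra P_2(3)\lra K\lra\sI_Y(3)\lra0.
\]
The cokernel $D$ of $P_1\to P_0$ satisfies $\pi_*D=\cA/\pi_*\OO_Y$. So its support has codimension at least four in $\pn$. As $n\geq3$, line bundles have no $H^1$ or $H^2$, and we get
\[
\Ext^1(K,\OO)\hookrightarrow\Ext^3(D(3),\OO)=0.
\]
Therefore \eqref{eq:bourbaki} is a pushout of the previous sequence:
\begin{equation}\label{eq:pushout}
F\cong\coker\bigl(P_2(3)\lra K\oplus\OO^{\oplus r-1}\bigr).
\end{equation}
Cancel as many summands $\OO$ of $P_2(3)$ as possible against $\OO^{\oplus r-1}$. The remaining ones, say $j$ of them, map into $K$.

We go through the rows, using that $F$ is locally free in codimension two. In the first row this forces $j=0$, which gives (a). The second row gives (c). In the third row all sections of $\sI_Y(3)$ vanish on a hyperplane, which is impossible since $F$ is generated in codimension one. In the fourth row $j\leq1$, which gives (a) or (b). In the fifth row an uncancelled summand $\OO$ would map by two linear forms, so \eqref{eq:pushout} would drop rank in codimension two. Hence $j=0$ and we get (d).

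In the last two rows $j$ is smaller than the rank of $P_2$, since $\sI_Y(3)$ is not a summand of $F$. The entries of $P_1\to P_0$ define the support of $D$, which has codimension at least four. This gives (e) and (f).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:c2}, one of $E_\sF$ and $G_\sF$ has $c_2\leq4$. Apply Proposition~\ref{prop:D} to it.
\end{proof}

The following properties distinguish the types.

\begin{lemma}\label{lem:types}
A sheaf $F$ in the list has $c_2\leq3$ in types {\rm(a)--(c)} and $c_2=4$ in types {\rm(d)--(f)}. Moreover:
\begin{enumerate}
\item $H^0(F(-1))\neq0$, unless $F$ is of type {\rm(e)} with five independent entries;
\item $h^0(F(-1))=2$ in type {\rm(d)};
\item in type {\rm(f)}, $F$ fails to be globally generated along a linear space of codimension two.
\end{enumerate}
\end{lemma}

\begin{proof}
The Chern classes, (1) and (2) are read from the presentations. In type (f), let $x_1,x_2,q_1,q_2$ be the entries. The Koszul relation between $x_1$ and $x_2$ is a section of $K(-1)$. The space $H^0(K)$ is spanned by its multiples and by the Koszul relations between the $x_a$ and the $q_b$. Along $x_1=x_2=0$, all these sections take values in $\OO(2)^{\oplus2}$, whereas $K$ has rank three. This proves (3).
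\end{proof}

\subsection{Normal forms}
Let $\Pi$ be the $k$-vector field with $d\omega=\Pi\cont(dx_0\wedge\dots\wedge dx_n)$. If $E_\sF$ is in the list, put $F=E_\sF$ and $\xi=\Pi$, and let $u_i$ denote vector fields. If instead $G_\sF$ is in the list, put $F=G_\sF$ and $\xi=d\omega$, and let $u_i$ denote $1$-forms.

\begin{corollary}\label{cor:normal}
Up to a constant, $\xi$ has one of the following forms, where $u_i$ has coefficients of degree $b_i$.
\begin{enumerate}
\item In type {\rm(a)}, with $F=\bigoplus_{i=1}^r\OO(b_i)$, we have $\xi=u_1\wedge\dots\wedge u_r$.
\item In types {\rm(b)--(d)}, with $F$ the cokernel of a map $(f_i)$ from a line bundle to $\bigoplus_{i=0}^r\OO(b_i)$, we have
\[
\xi=\sum_{i=0}^r(-1)^if_i\,u_0\wedge\dots\wedge\widehat{u_i}\wedge\dots\wedge u_r.
\]
\item In types {\rm(e)} and {\rm(f)}, let $K$ be the kernel of a map $(g_i)$ on $\bigoplus_{i=0}^r\OO(b_i)$, with $g_0\neq0$. Let $s_1,\dots,s_j\in H^0(K)$ be the sections factored out. Then $\sum g_iu_i=0$ and
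\[
g_0\,\xi=\varepsilon\wedge\iota_{s_1}\cdots\iota_{s_j}(u_1\wedge\dots\wedge u_r).
\]
Here $\varepsilon$ is a product of $m$ constant factors, and $\iota_s$ is the formal antiderivation sending $u_i$ to the $i$-th entry of $s$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $\OO^{\oplus n+1}\to F$ lifts to $\bigoplus\OO(b_i)$, or to $K\oplus\OO^{\oplus m}$, because line bundles have no $H^1$. Its components are the $u_i$ and the factors of $\varepsilon$. The dual map $F^\vee\to\OO^{\oplus n+1}$ is a subbundle in codimension one, and its determinant is $\xi$. The formulas compute this determinant. In (3) one uses that the projection $K\to\bigoplus_{i\geq1}\OO(b_i)$ has determinant $g_0$.
\end{proof}

\section{Foliations without global forms along the leaves}\label{sec:primitive}

We now study foliations with $H^0(\tF^\vee)=0$. Given independent linear forms $z_1,\dots,z_m$, write $dz=dz_1\wedge\dots\wedge dz_m$ and $L=\{z=0\}\subset V$. For a polynomial form $\theta$, let $\theta|_L$ be its class modulo the $dz_i$. Its coefficients are still polynomials on $V$. By the Poincar\'e lemma with parameters, a homogeneous $1$-form with $d\theta|_L=0$ satisfies $\theta|_L=df|_L$ for a homogeneous polynomial $f$.

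\subsection{The split case}

\begin{lemma}\label{lem:bott}
Let $\theta_1,\dots,\theta_s$ be $1$-forms with homogeneous coefficients of degrees $b_i\geq1$. Assume that $dz\wedge\theta_1\wedge\dots\wedge\theta_s$ vanishes only in codimension at least two. Let $T\subset\OO(1)^{\oplus n+1}$ be the common kernel of the $dz_i$ and the $\theta_i$. Suppose that $T$ is closed under the bracket and that $H^0(T^\vee)=0$. Then $d\theta_i|_L=0$ whenever $b_i=1$.
\end{lemma}

\begin{proof}
Every regular $1$-form annihilating $T$ is a unique combination of the $dz_i$ and the $\theta_i$, with regular coefficients. Let $b_1=1$. For a local section $v$ of $T$, the form $v\cont d\theta_1$ annihilates $T$, by involutivity. Hence
\[
(v\cont d\theta_1)|_L=\sum\lambda_i(v)\,\theta_i|_L,\qquad
\lambda_i\in\Hom\bigl(T,\OO(1-b_i)\bigr)=0.
\]
So $T$ lies in the kernel of the constant $2$-form $d\theta_1|_L$. If this form were nonzero, some constant $1$-form independent of the $dz_i$ would annihilate $T$. This contradicts the first sentence of the proof.
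\end{proof}

\begin{lemma}\label{lem:rational}
Let $\sF$ have degree three, with $H^0(\tF^\vee)=0$. If $G_\sF$ is of type {\rm(a)}, then $\sF$ is rational of type $(1^m,4)$, $(1^m,2,3)$ or $(1^m,2,2,2)$.
\end{lemma}

\begin{proof}
We have $d\omega=dz\wedge\theta_1\wedge\dots\wedge\theta_s$ with $\sum b_i=3$. It is enough to choose the $\theta_i$ so that $d\theta_i|_L=0$. If $s=1$, this holds because $d\omega$ is closed. If $s=3$, it holds by Lemma~\ref{lem:bott}.

Let $(b_1,b_2)=(1,2)$. By Lemma~\ref{lem:bott} we may take $\theta_1=dq$. Write $dq|_L=\sum_{i=1}^c\ell_i\,dy_i$, where the linear forms $\ell_i$ are independent and the constant forms $dy_i|_L$ are independent. Then $c\geq2$, since $d\omega$ has no divisorial zeros. If $c=2$, then $dy_1/\ell_2=-dy_2/\ell_1$ on $\tF$. This defines a section of $\tF^\vee$ outside codimension two, hence everywhere. It must vanish, so $dy_1$ annihilates $\tF$. This is impossible, as in Lemma~\ref{lem:bott}.

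Thus $c\geq3$, and the Koszul complex of $dq|_L$ is exact in degree two. Since $d\omega$ is closed, $(dq\wedge d\theta_2)|_L=0$. It follows that $d\theta_2|_L=(dq\wedge dy)|_L$ for a linear form $y$. Replace $\theta_2$ by $\theta_2+y\,dq$.
\end{proof}

\begin{proposition}\label{prop:primitive}
Let $\sF$ be a foliation of degree three and dimension $k\geq2$ with $H^0(\tF(-1))=H^0(\tF^\vee)=0$. Then one of the following holds.
\begin{enumerate}
\item $\sF$ is rational of type $(1^m,4)$, $(1^m,2,3)$ or $(1^m,2,2,2)$.
\item $G_\sF$ is of determinantal or Veronese type.
\item $k\leq4$ and $E_\sF\cong K/\OO^{\oplus4-k}$, where $K$ is a linear pullback of $\Omega^1_{\PP^4}(2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $c_2(E_\sF)\leq4$. By hypothesis $E_\sF$ has no trivial summand and $H^0(E_\sF(-1))=0$. Proposition~\ref{prop:D} and Lemma~\ref{lem:types} give (3).

Otherwise $c_2(G_\sF)\leq4-\delta$, and $G_\sF$ is in the list. In type (f) this inequality forces $\delta=0$, which contradicts Lemma~\ref{lem:types}(3).

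In types (c) and (d), write $G_\sF=B/\OO(-1)$ and lift $V\otimes\OO\to G_\sF$ to $B$. The lift sends $\tF(-1)$ into $\OO(-1)$. So it vanishes on $\tF(-1)$, because $H^0(\tF^\vee)=0$. It then induces a splitting of $B\to G_\sF$. But $\OO(-1)$ is not a summand of $B$.

Types (a), (b) and (e) remain, and Lemma~\ref{lem:rational} treats (a).
\end{proof}

If $k=2$ and the hypotheses fail, then $\tF(1)\cong\tF^\vee$ has a nonzero section. It defines a subfoliation by curves of degree at most two.

\subsection{Large dimension}
The next two lemmas describe the foliations in Proposition~\ref{prop:primitive}(2) when $k\geq7$.

\begin{lemma}\label{lem:det}
Let $\sF$ have degree three, with $G_\sF$ of determinantal type. Suppose that all Harder--Narasimhan slopes of $\tF$ exceed $1/2$. Then $\sF$ is a limit of rational foliations of type $(1^{m-1},2,2,2)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:normal},
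\[
d\omega=dz\wedge(x_1\,\theta_2\wedge\theta_3+x_2\,\theta_3\wedge\theta_1+x_3\,\theta_1\wedge\theta_2),
\]
where the $\theta_i$ have linear coefficients. On $\tF$ we have $\theta_i=x_i\tau$ for a map $\tau\colon\tF\to\OO(1)$. The exterior derivative of $\tau$ along the leaves is a map $\bigwedge^2\tF\to\OO(1)$. It vanishes by the hypothesis on the slopes.

On $V\times\CC$, with last coordinate $t$, consider the forms $dz_i$ and $\theta_i-x_i\,dt$. Their common kernel $T$ is generated by the fields $v+\tau(v)\,\partial/\partial t$, with $v$ in $\tF$. It is involutive because $\tau$ is closed along the leaves. It is isomorphic to the pullback of $\tF$, so $H^0(T^\vee)=0$. The product of the forms has no divisorial zeros, since its coefficient of $dt$ is $\pm d\omega$.

By Lemma~\ref{lem:bott}, the forms $d\theta_i-dx_i\wedge dt$ vanish modulo $dz_1,\dots,dz_m$. So $dx_i|_L=0$ and $d\theta_i|_L=0$. We may therefore take $z_i=x_i$ for $i\leq3$, and $\theta_i=dq_i$ with $q_i$ quadratic. Consider the polynomials
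\[
z_2,\dots,z_m,\qquad\tfrac12x_1^2-\epsilon q_1,\qquad x_1x_2-\epsilon q_2,\qquad x_1x_3-\epsilon q_3.
\]
Modulo $dz_2,\dots,dz_m$, the last three have differentials $x_i\,dx_1-\epsilon\,dq_i$. Hence the product of all the differentials is $\pm\epsilon^2d\omega+O(\epsilon^3)$. Divide by $\epsilon^2$ and let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:ver}
Let $\sF$ have degree three and dimension $k\geq7$, with $H^0(\tF(-1))=0$ and $G_\sF$ of Veronese type. Then $\sF$ contains a rational foliation of type $(1,\dots,1,2)$ and dimension at least $k-5$.
\end{lemma}

\begin{proof}
Write $G_\sF=(K/\OO^{\oplus j})\oplus\OO^{\oplus m}$, and let $L$ be the kernel of $V\to H^0(\OO^{\oplus m})$. Then $\dim L=k+4-j$, and $\tF(-1)$ is the kernel of $L\otimes\OO\to K/\OO^{\oplus j}$. This map is injective on global sections. If the five entries defining $K$ were independent, we would have $h^0(K)=10$ and $k\leq6$. So $K=K'\oplus\OO(1)$ with $h^0(K')=6$.

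Lift the map to $L\to H^0(K)$, and let $L_0$ be the kernel of its component in $H^0(K')$. Then $\dim L_0\geq k-4\geq3$, and $L_0$ embeds in $H^0(\OO(1))$. The summand $\OO(1)$ injects into $K/\OO^{\oplus j}$. Therefore
\[
\tF\cap\bigl(L_0\otimes\OO(1)\bigr)=\ker\bigl(L_0\otimes\OO(1)\to\OO(2)\bigr).
\]
The left side shows that this sheaf is saturated in $\tF$ and involutive. The right side shows that it defines a foliation of degree one and dimension $\dim L_0-1$. Apply Theorem~\ref{thm:low}(1).
\end{proof}

\section{The Veronese components}\label{sec:veronese}

Let $\cU\subset\Fol(3,k,n)$ be the set of foliations with
\[
H^0(\tF(-1))=H^0(\tF^\vee)=0,\qquad\delta=0,\qquad c_2(G_\sF)\geq4.
\]

\begin{lemma}\label{lem:open}
The set $\cU$ is open and meets no logarithmic family. If $\sF\in\cU$, then either $c_2(G_\sF)=4$ and $G_\sF$ is of Veronese type, or $c_2(E_\sF)=4$ and $\sF$ is as in Proposition~\ref{prop:primitive}(3). Each alternative defines an open subset of $\cU$.
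\end{lemma}

\begin{proof}
The space $H^0(\tF(-1))$ consists of the constant vectors in $\ker d\omega$. The space $H^0(\tF^\vee)$ is isomorphic to that of the $(k-1)$-vector fields with quadratic coefficients tangent to $\ker d\omega$. Both are kernels of linear maps depending linearly on $\omega$, so their vanishing is an open condition. The condition $\delta=0$ is also open. When it holds, $d\omega$ and its neighbors have no zeros on some fixed plane. So $c_2(G_\sF)$ is locally constant. The two alternatives follow from Proposition~\ref{prop:primitive} and \eqref{eq:c2}.

If the open set $\cU$ met a logarithmic family, it would contain a general member of that family. For a rational foliation $G_\sF$ splits, so $c_2(G_\sF)\leq3$. For a general member of any other logarithmic family, some logarithmic $1$-form with poles on invariant hypersurfaces restricts to a nonzero section of $\tF^\vee$.
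\end{proof}

In the examples below we give a closed decomposable form $\Theta$ with cubic coefficients and put $\omega=\rad\cont\Theta$. Then $d\omega$ is a constant multiple of $\Theta$. The coordinates $x_i$ are first integrals of $\Theta$, so $\omega$ vanishes only where $\Theta=0$ or $x=0$.

\begin{example}\label{ex:tangent}
Let $2\leq k\leq4$. Let $E_0$ be the quotient of $\Omega^1_{\PP^4}(2)$ by $4-k$ general sections. It is reflexive, globally generated, and locally free outside codimension three. We have $h^0(E_0)=k+6$. Put
\[
V=\CC^5\oplus H^0(E_0)^\vee\oplus\CC^{n-k-10},
\]
with coordinates $x$ on the first summand. The inclusion $E_0^\vee\subset H^0(E_0)^\vee\otimes\OO$ defines a $k$-vector field $\Pi$. It is tangent to the second summand, and its coefficients are cubic in $x$. Its contraction $\Theta$ with the volume form is therefore closed. For the resulting foliation, $E_\sF$ is the pullback of $E_0$, and $\delta=0$. Thus $\sF\in\cU$ and $c_2(E_\sF)=4$.
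\end{example}

\begin{example}\label{ex:normal}
Let $k\geq5$ and $n\geq k+7$. Take coordinates $x_1,\dots,x_4$, the entries $u_{ab}$ of a skew-symmetric $4\times4$ matrix, $y_1,\dots,y_{k-2}$, and further coordinates $t_i$. Put $g_a=\sum_bu_{ab}x_b$ and $q=\sum y_i^2$. Since $\sum x_ag_a=0$, the closed form
\[
\Theta=\frac1{x_4}\,dx_1\wedge\dots\wedge dx_4\wedge dt\wedge dg_1\wedge dg_2\wedge dg_3\wedge dq
\]
is polynomial. It vanishes only on $\{x=0\}\cup\{y=0\}$. The tangent sheaf is the direct sum of linear pullbacks of ${\rm T}\PP^3(-1)$ and $\Omega^1_{\PP^{k-3}}(2)$. The sheaf $G_\sF$ is the sum of a trivial sheaf, of $\OO(1)$, and of the pullback of $\Omega^1_{\PP^3}(2)$. Thus $\sF\in\cU$ and $c_2(G_\sF)=4$.
\end{example}

For $k=4$, integrability in Proposition~\ref{prop:primitive}(3) is a Jacobi identity. If $V$ is a Lie algebra, its \emph{adjoint foliation} is the foliation on $\PP(V)$ generated by the linear vector fields $\ad_p$, $p\in V$.

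\begin{proposition}\label{prop:adjoint}
Suppose that $\tF$ is a linear pullback of ${\rm T}\PP^4(-1)$. Then $\sF$ is the adjoint foliation of a Lie algebra structure on $V$ whose center has codimension five. If $\dim[V,V]=10$, then $V\cong\mathfrak n\oplus\CC^{n-14}$.
\end{proposition}

\begin{proof}
The space $\mathfrak g=H^0(\tF)$ is a five-dimensional Lie subalgebra of ${\rm End}(V)$. The Euler sequence of $\PP^4$ gives a linear surjection $x\colon V\to\mathfrak g$ with $x(p)p=0$. For general $p$, the stabilizer of $p$ in $\mathfrak g$ is $\CC x(p)$. Define $[p,p']=x(p)p'$. This bracket is skew-symmetric. We have
\[
x([p,p'])\,p'=-x(p')x(p)\,p'=[x(p),x(p')]\,p'.
\]
So $x([p,p'])-[x(p),x(p')]$ lies in $\CC x(p')$ for general $p,p'$. By skew-symmetry it also lies in $\CC x(p)$, and hence it vanishes. This is the Jacobi identity. The center is $\ker x$.

The bracket factors through a map $\bigwedge^2\mathfrak g\to V$, which is injective if $\dim[V,V]=10$. In that case the Jacobi identity reads
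\[
[a,b]\wedge c+[b,c]\wedge a+[c,a]\wedge b=0\qquad(a,b,c\in\mathfrak g).
\]
Multiplying by $a\wedge b$ shows that $[a,b]\in\CC a+\CC b$. So $\ad_b$ acts on $\mathfrak g/\CC b$ by a scalar $\lambda$. Modulo $b$, the identity becomes $2\lambda\,c\wedge a=0$. Hence $[a,b]\in\CC b$, and likewise $[a,b]\in\CC a$. Thus $\mathfrak g$ is abelian and $[V,V]\cong\bigwedge^2\mathfrak g$ is central, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Examples~\ref{ex:tangent} and~\ref{ex:normal}, the open set $\cU$ is nonempty. By Lemma~\ref{lem:open}, any component meeting it has the required properties.

Let $k=4$. On the open subset of $\cU$ where $c_2(E_\sF)=4$, Proposition~\ref{prop:adjoint} applies. There $[V,V]$ is the span of the kernels of $d\omega$ at general points. Its dimension is lower semicontinuous and at most ten. It equals ten in Example~\ref{ex:tangent}. So the locus where it equals ten is a nonempty open set. By Proposition~\ref{prop:adjoint}, this locus is a single projective orbit.
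\end{proof}

\section{Classification results}\label{sec:class}

It remains to treat foliations with $H^0(\tF^\vee)\neq0$. We do so by finding a subfoliation of smaller degree.

\begin{lemma}\label{lem:corank}
Let $\sF$ have degree three and dimension $k\geq3$, with $H^0(\tF(-1))=0$. Let $\sG\subset\sF$ have degree two and dimension $k-1$, with $H^0(\tG^\vee)=0$. Then either $\sF$ is as in Theorem~\ref{thm:B}(1), or $E_\sF$ is of Veronese type and $h^0(\tF^\vee)=1$.
\end{lemma}

\begin{proof}
We have $c_1(\tF/\tG)=0$. If $\sG$ is rational, apply Lemma~\ref{lem:pullback}. Otherwise Theorem~\ref{thm:low}(2) shows that $\tG$ is a subbundle of $\OO(1)^{\oplus n+1}$ outside codimension three. So outside codimension three there is an exact sequence of vector bundles
\[
0\lra\OO(1)\lra E_\sF\lra E_\sG\lra0,
\]
and $E_\sG$ is generated there by $V^\vee$. Hence $c_2(E_\sF)=4$ and $h^0(E_\sF(-1))=1$, and $E_\sF$ is globally generated outside codimension three. By Proposition~\ref{prop:D} and Lemma~\ref{lem:types}, it is of type (e).
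\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have $H^0(\tF(-1))=0$. The same holds for every subfoliation, so none has degree zero.

Let $k=3$, and assume that (4) fails. If $H^0(\tF^\vee)=0$, Proposition~\ref{prop:primitive} gives (1) or (3). Otherwise take a nonzero map $\alpha\colon\tF\to\OO$. Its exterior derivative along the leaves is a section of $(\bigwedge^2\tF)^\vee\cong\tF$, and so it vanishes. Thus $\ker\alpha$ defines a two-dimensional subfoliation $\sG$ of degree at most two. If $\deg\sG=1$, then Theorem~\ref{thm:low}(1) and Lemma~\ref{lem:pullback} give (2). If $\deg\sG=2$, then $\tG^\vee\cong\tG$ has no sections, and Lemma~\ref{lem:corank} gives (1) or (3).

Let $k\geq4$. Since $c_1(\tF)>0$, the sheaf $\tF^{>0}$ is nonzero. It defines a subfoliation $\sG$ with $H^0(\tG^\vee)=0$. If $\sG=\sF$, Proposition~\ref{prop:primitive} gives (1) or (3). Otherwise put $t=k-\dim\sG\geq1$. Then
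\begin{equation}\label{eq:degree}
1\leq\deg\sG=3-t+c_1(\tF/\tG),
\end{equation}
and $c_1(\tF/\tG)\leq0$. So either $\deg\sG=1$ and $t\leq2$, or $\deg\sG=2$ and $t=1$. The first case gives (2) as before. The second is covered by Lemma~\ref{lem:corank}.

Finally let $k\geq7$. Only case (3) needs an argument. The sheaf $E_\sF$ has no trivial summand and has rank greater than four, so it is not of Veronese type. If $G_\sF$ is of Veronese type, apply Lemmas~\ref{lem:ver} and~\ref{lem:pullback}.

Suppose that $G_\sF$ is of determinantal type. The slope of $\tF$ is $1-3/k>1/2$, so $\tF^{>1/2}$ defines a subfoliation $\sG$. If $\sG=\sF$, then $\sF$ lies in a logarithmic family by Lemma~\ref{lem:det}. Otherwise \eqref{eq:degree} holds with $t\geq1$ and $c_1(\tF/\tG)\leq t/2$. Hence $t\leq4$ and $\deg\sG\leq2$. The two exceptional sheaves in Theorem~\ref{thm:low}(2) have slope at most $1/3$. So $\sG$ is rational, and Lemma~\ref{lem:pullback} finishes the proof.
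\end{proof}

The list is shorter when the leaves are not algebraic.

\begin{corollary}
Let $\sF$ be a foliation of degree three and dimension $k\geq4$ which is neither a linear pullback nor algebraically integrable. Then $\sF$ is as in Theorem~\ref{thm:B}(1) or (2), or else $k=4$ and $\tF$ is a linear pullback of ${\rm T}\PP^3(-1)\oplus\OO$. In the last case $\sF$ is generated by a five-dimensional Lie algebra of global vector fields.
\end{corollary}

\begin{proof}
A foliation whose Harder--Narasimhan slopes are all positive has algebraic leaves \cite[Theorem~1.1]{CP}. So $\tF^{>0}\neq\tF$. The proof of Theorem~\ref{thm:B} then gives (1), (2), or the second alternative of Lemma~\ref{lem:corank}. In that alternative $E_\sF$ has rank at least four and no trivial summand, so $E_\sF=K$. Since $h^0(K(-1))=1$, the entries defining $K$ span a space of dimension four. Thus $K$ is a pullback of $\Omega^1_{\PP^3}(2)\oplus\OO(1)$.
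\end{proof}

\end{document}
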